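\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathsf U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
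\newcommand{\sa}{\mathsf a}
\newcommand{\sB}{\mathsf b}
\newcommand{\sC}{\mathsf c}
\newcommand{\sL}{\mathsf L}
\newcommand{\tE}{\widetilde E}
\newcommand{\tB}{\widetilde B}
\newcommand{\la}{\lessapprox}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title[Euler--Maxwell limit for large dispersing flows]{The Euler--Maxwell limit of the Vlasov--Maxwell--Boltzmann system for dispersing flows of any size, up to and beyond the viscous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compressible Euler--Maxwell limit of the hard-sphere Vlasov--Maxwell--Boltzmann system was proved by Duan, Yang and Yu for small flows and for times up to $\e^{-1/4}$, where $\e$ is the Knudsen number. We consider any smooth irrotational flow with Schwartz data that decays at an integrable power rate, with no smallness assumption. We prove convergence in $L^\infty_x$ at the rate $\e$ up to times $\tau/\e$. The error divided by $\e$ converges to a solution of an incompressible Navier--Stokes--Fourier--Maxwell system, started from the vorticity and entropy that the wave leaves behind. The lifespan of this solution is exactly the slow time up to which the rate $\e$ holds. If this solution ever becomes small, the kinetic solution is global and the rate holds uniformly on $[0,\infty)$. This is the case for small flows, and for every flow after an $O(\e)$ change of the Maxwellian initial data.
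\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A dilute gas of electrons in a uniform ion background is described by the one-species Vlasov--Maxwell--Boltzmann (VMB) system
\begin{equation}\label{VMB}
\begin{cases}
\partial_tF+v\cdot\nabla_xF-(E+v\times B)\cdot\nabla_vF=\e^{-1}Q(F,F),\\
\partial_tE-\curl B=\int vF\,dv,\qquad \partial_tB+\curl E=0,\\
\dv E=1-\int F\,dv,\qquad \dv B=0.
\end{cases}
\end{equation}
Here $x,v\in\R^3$, $F\ge0$ is the electron distribution, $(E,B)$ is the electromagnetic field and $\e>0$ is the Knudsen number. Collisions are those of hard spheres:
\[
Q(F_1,F_2)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\{F_1(v')F_2(v_*')-F_1(v)F_2(v_*)\}\,d\omega\,dv_*,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. As $\e\to0$, one expects $F$ to approach a local Maxwellian governed by the compressible Euler--Maxwell system. For isentropic flows the temperature is $\bar\theta=\bar\rho^{2/3}$, and this system is
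\begin{equation}\label{EM}
\begin{cases}
\partial_t\bar\rho+\dv(\bar\rho\bar u)=0,\qquad
\bar\rho(\partial_t\bar u+\bar u\cdot\nabla\bar u+\bar E+\bar u\times\bar B)+\nabla\bar\rho^{5/3}=0,\\
\partial_t\bar E-\curl\bar B=\bar\rho\bar u,\quad \partial_t\bar B+\curl\bar E=0,\quad
\dv\bar E=1-\bar\rho,\quad\dv\bar B=0.
\end{cases}
\end{equation}

Both models have global smooth solutions near equilibrium. For VMB systems at fixed $\e$ we refer to Guo \cite{Guo}, Strain \cite{Strain} and Duan \cite{Duan}. For irrotational Euler--Maxwell flows, Germain and Masmoudi \cite{GM} and Ionescu and Pausader \cite{IP} used the method of space-time resonances. Deng \cite{Deng} combined that method with rotation vector fields.

The justification of compressible limits by expansion goes back to Caflisch \cite{Caf}. For plasmas, Guo and Jang \cite{GJ} derived the Euler--Poisson system for times up to $\e^{-m}$ with $m<1/2$, and Guo and Xiao \cite{GX} treated the relativistic VMB system. The work closest to ours is that of Duan, Yang and Yu \cite{DYY}. For a flow of small size $\eta_0$ they proved that solutions of \eqref{VMB} converge at the rate $\e^{1-a}$ up to a time of order $(\eta_0\e^a+\e^{1/2-a})^{-1}$, where $0\le a<1/2$. This time is at most of order $\e^{-1/4}$. Lei, Liu, Xiao and Zhao \cite{LLXZ} reached the time $\e^{-1/3}$ for small flows, with Landau and non-cutoff collisions.

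Two other lines of work are relevant. Under diffusive scalings, and for perturbations that vanish with $\e$, VMB systems lead to incompressible Navier--Stokes--Fourier--Maxwell systems; see \cite{AS,CYZ,LXZ}. At the fluid level, Rousset and Sun \cite{RS} constructed small global solutions of the Navier--Stokes--Poisson system uniformly in the viscosity.

In this paper we remove the smallness of the flow and determine how long the limit holds at the rate $\e$. The answer links the compressible and incompressible regimes. While it disperses, a wave of size one produces vorticity and entropy of size $\e$. On the time scale $1/\e$ these evolve as an incompressible flow whose Reynolds number is of order one. That flow is the leading error in the Euler--Maxwell limit.

Section \ref{s2} sets up the fluid variables and Section \ref{s3} states the results. Section \ref{s4} collects estimates for collision terms and linear waves. The a priori estimates are in Section \ref{s5}, and the main theorem is proved in Section \ref{s6}.

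\medskip
\noindent{\it Notations.}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the product and norm of $L^2_v$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2_x$ or $L^2_{x,v}$. A subscript $\nu$ indicates the additional weight $\langle v\rangle^{1/2}$. With $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$, put
\[
\|g\|_{N,\gamma}^2=\sum_{|\alpha|+|\beta|\le N}\|e^{\gamma|v|^2}\partial^\alpha_\beta g\|^2,\qquad \|g\|_N=\|g\|_{N,0}.
\]
For a triple $\U=(F,E,B)$ we set $\|\U\|_{N,\gamma}=\|F\|_{N,\gamma}+\|(E,B)\|_{H^N}$ and
\[
\|\U\|_{\infty,\gamma}=\sum_{|\alpha|\le1}\sup_x\big(|e^{\gamma|v|^2}\partial^\alpha F|_2+|\partial^\alpha(E,B)|\big).
\]
We write $Q^s(f,g)=Q(f,g)+Q(g,f)$ and $H^\infty=\bigcap_kH^k$. The complex conjugate of $V$ is $V^*$. A symbol is \emph{classical} if it is smooth on $\R^3$ and $|\partial^\alpha m|\le C_\alpha\langle\xi\rangle^{k-|\alpha|}$ for some $k$. The function $\chi$ is a smooth radial cutoff, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. The integer $K$ is a large number of derivatives, which may increase finitely many times.

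\section{Macro-micro decomposition}\label{s2}

\subsection{Fluid variables}
We describe a fluid state by $X=(u,E,S,Y)$ with $\dv Y=0$, where $S$ is the entropy and $Y$ is the generalized vorticity. Define
\[
\rho=1-\dv E,\qquad \theta=(\rho e^S)^{2/3},\qquad B=Y+\curl u,\qquad W=(\rho,u,\theta,E,B),
\]
and, with $w=(v-u)/\sqrt\theta$,
\[
\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad M=\rho\theta^{-3/2}\mu(w),\qquad \U[X]=(M,E,B).
\]
Both Gauss laws then hold automatically. The equilibrium is $X=0$, that is, $W=W_0=(1,0,1,0,0)$.

As in \cite{LYY}, let $P_0$ be the orthogonal projection in $L^2(M^{-1}dv)$ onto $\operatorname{span}\{1,v,|v|^2\}M$, and let $P_1=I-P_0$. We call $G$ microscopic if $P_0G=0$. Put $L_M=Q^s(M,\cdot)$ and $L=L_\mu$. By scaling,
\begin{equation}\label{scal}
L_M[\Phi(w)]=\rho\sqrt\theta\,(L\Phi)(w).
\end{equation}
Let $\mathcal G$ be the space of smooth $\Phi(v)$ whose derivatives are all $O(e^{-\gamma|v|^2})$ for every $\gamma<1/2$. By Lemma \ref{semig} below, $L^{-1}$ preserves its microscopic elements.

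Given $X(t,x)$ and a microscopic $G(t,x,v)$, consider the approximate solution $\U^a=(F^a,E,B)$ with $F^a=M+\e G$. Write $\cT=\partial_t+v\cdot\nabla_x-(E+v\times B)\cdot\nabla_v$. The residuals are
\[
r=\cT F^a-\e^{-1}Q(F^a,F^a),\qquad r_E=\partial_tE-\curl B-\rho u,\qquad r_B=\partial_tB+\curl E.
\]
Set $\Sigma=\int(v-u)\otimes(v-u)G\,dv$, $\mathsf j=\frac12\int|v-u|^2(v-u)G\,dv$, and
\[
\mathsf f=-\rho^{-1}\dv\Sigma,\qquad \mathsf h=-(\rho\theta)^{-1}(\dv \mathsf j+\Sigma:\nabla u).
\]
Taking moments shows that $P_0r$, $r_E$ and $r_B$ all vanish exactly when
\begin{equation}\label{fluid}
\begin{cases}
\partial_tu+E+u\times Y+\nabla(\tfrac52\theta+\tfrac12|u|^2)-\theta\nabla S=\e\mathsf f,\\
\partial_tE-\curl(Y+\curl u)-\rho u=0,\\
\partial_tS+u\cdot\nabla S=\e\mathsf h,\\
\partial_tY-\curl(u\times Y)+\nabla\theta\times\nabla S=-\e\curl\mathsf f.
\end{cases}
\end{equation}
We abbreviate this as $\partial_tX=\cF_0(X)+\e\cF[X,G]$. In general, $P_0r$, $r_E$ and $r_B$ are linear in
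\[
\mathcal R=\partial_tX-\cF_0(X)-\e\cF[X,G]
\]
and its first derivatives, with coefficients depending smoothly on $W$. The remaining part of $r$ is
\begin{equation}\label{micres}
P_1r=P_1(v\cdot\nabla_xM)-L_MG+\e\{P_1\cT G-Q(G,G)\}.
\end{equation}

The Chapman--Enskog term is a finite sum
\[
G_1=L_M^{-1}P_1(v\cdot\nabla_xM)=\sum_jc_j(t,x)\Phi_j(w),
\]
where the $\Phi_j\in\mathcal G$ are microscopic and the $c_j$ are linear in $\nabla(u,\theta)$. It gives $\Sigma=-\kappa_1\sqrt\theta(\nabla u+\nabla u^{\mathsf T}-\frac23\dv u\,I)$ and $\mathsf j=-\kappa_2\sqrt\theta\,\nabla\theta$, with constants $\kappa_1,\kappa_2>0$.

We also need the linear Burnett term. Let $\bA_0$ and $G_1'$ be the linearizations of $\cF_0$ and $G_1$ at $X=0$. With $P_1$ taken at $\mu$, write
\[
L^{-1}P_1(G_1'\bA_0X+v\cdot\nabla_xG_1'X)=\sum_j(\ell_jX)\Psi_j(v),\qquad G_2=\sum_j(\ell_jX)\Psi_j(w).
\]
The $\ell_j$ are differential operators with no term of order zero, and the $\Psi_j\in\mathcal G$ are microscopic. For $G=G_1+\e G_2$, formula \eqref{micres} gives
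\begin{equation}\label{micres2}
P_1r=\e\,O(\partial_tX-\bA_0X)+\e\,O(|(X,\partial_tX)|^2)+\e^2O(\nabla X).
\end{equation}
Each term here involves finitely many $x$-derivatives of the indicated quantity, times functions of $w$ in $\mathcal G$. For $j=1,2$ we put $\cF_j(X)=\cF[X,G_j]$ and let $\bA_j$ be its linearization at $0$. The symbols of $\bA_1$ and $\bA_2$ are $O(|\xi|^2)$ at the origin.

\subsection{Waves and slow modes}
Let $P_\parallel$ and $P_\perp$ project onto gradients and divergence-free fields, and put
\[
\Lambda_\parallel=(1-\tfrac53\Delta)^{1/2},\qquad\Lambda_\perp=(1-\Delta)^{1/2},\qquad\Lambda=\Lambda_\parallel P_\parallel+\Lambda_\perp P_\perp.
\]
For a complex vector field $V$, define $\bJ V=(u,E,0,0)$ by
\[
V=(P_\parallel+\Lambda_\perp P_\perp)u-i(\Lambda_\parallel P_\parallel+P_\perp)E.
\]
These matrix symbols are classical. For $\sigma=(S,Y)$, define
\[
X_s[\sigma]=(u_s,E_s,S,Y),\qquad u_s=-\Lambda_\perp^{-2}\curl Y,\qquad E_s=-\tfrac23\Lambda_\parallel^{-2}\nabla S.
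\]
Every state is uniquely of the form $\bJ V+X_s[\sigma]$. From \eqref{fluid}, $\bA_0\bJ V=\bJ(-i\Lambda V)$ and $\bA_0X_s=0$. The states $\bJ V$ are the isentropic irrotational ones. With $n=\rho-1=-\dv E$, system \eqref{EM} becomes
\begin{equation}\label{KG}
\begin{gathered}
\partial_tV+i\Lambda V=\cQ(V),\\
\cQ(V)=-\nabla\big(\tfrac52\rho^{2/3}-\tfrac53n+\tfrac12|u|^2\big)-i(\Lambda_\parallel P_\parallel+P_\perp)(nu).
\end{gathered}
\end{equation}

\subsection{Damping of the waves}
We look for $\bC=\bJ+\e\bC_1+\e^2\bC_2$ that intertwines $\bA_0+\e\bA_1+\e^2\bA_2$ with $-i\Lambda-\e d-\e^2d'$ up to order $\e^3$. This requires
\begin{align*}
\bA_0\bC_1+\bC_1i\Lambda&=-\bA_1\bJ-\bJ d,\\
\bA_0\bC_2+\bC_2i\Lambda&=-\bA_1\bC_1-\bA_2\bJ-\bC_1d-\bJ d'.
\end{align*}
A real-linear multiplier from $V$ to $X$ has the form $\bJ(m_1V+m_2V^*)+X_s[\operatorname{Re}m_3V]$. All our operators commute with $O(3)$, so $m_1$ and $m_2$ are radial combinations of $P_\parallel$ and $P_\perp$. The left sides above therefore act by
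\[
(m_1,m_2,m_3)\mapsto(0,-2i\Lambda m_2,im_3\Lambda).
\]
We choose $d$ and $d'$ to cancel the first component, and solve for the other two. The resulting symbols are classical and $O(|\xi|^2)$ at $0$. A direct computation gives $d=d_\parallel P_\parallel+d_\perp P_\perp$ with
\[
d_\parallel=\tfrac23\kappa_1|\xi|^2+\tfrac29\kappa_2|\xi|^4\Lambda_\parallel^{-2},\qquad d_\perp=\tfrac12\kappa_1|\xi|^2\Lambda_\perp^{-2}.
\]
The $(S,Y)$-component of $\bC_1V$ is
\begin{equation}\label{cV}
\mathbf cV=\big(\tfrac23\kappa_2\Delta\Lambda_\parallel^{-2}\dv u,\ -\kappa_1\Delta\Lambda_\perp^{-2}\curl E\big).
\end{equation}

It is convenient to make the damping bounded. Let $\varphi$ be smooth and nondecreasing, with $\varphi(z)=z$ for $z\le1$ and $\varphi(z)=2$ for $z\ge3$. Fix a small $p_1>0$. For $\jmath\in\{\parallel,\perp\}$, let $\fd_\jmath(\xi)$ be the radial function $\e d_\jmath+\e^2d'_\jmath$ evaluated at the radius $\e^{-p_1}\varphi(\e^{p_1}|\xi|)$. Put $\fd=\fd_\parallel P_\parallel+\fd_\perp P_\perp$. For small $\e$,
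\begin{equation}\label{damp}
\begin{gathered}
c\e\min\{|\xi|^2,1\}\le\operatorname{Re}\fd_\jmath\le1,\qquad |\xi|^{|\alpha|}|\partial^\alpha\fd_\jmath|\le C_\alpha\operatorname{Re}\fd_\jmath,\\
|\partial^\alpha\fd|\le C_\alpha\min\{1,\e\langle\xi\rangle^2\}.
\end{gathered}
\end{equation}
The modification only affects $|\xi|\ge\e^{-p_1}$. Hence, for $K$ depending on $k$,
\begin{equation}\label{inter}
\|(\bA_0+\e\bA_1+\e^2\bA_2)\bC V+\bC(i\Lambda+\fd)V\|_{H^k}\le C\e^3\|\nabla^2V\|_{H^K}.
\end{equation}

\section{Main results}\label{s3}

\subsection{Dispersing solutions of the Euler--Maxwell system}

\begin{definition}
A solution of \eqref{EM} with $\bar\rho>0$ and $\bar B=\curl\bar u$ is a \emph{dispersing flow} if $\bar U=(\bar\rho-1,\bar u,\bar E,\bar B)$ belongs to $C([0,\infty);H^\infty)$, $\bar U(0)$ is a Schwartz function, and
\begin{equation}\label{disp}
\|\bar U(t)\|_{W^{1,\infty}}\le C(1+t)^{-1-\delta}\qquad\text{for some }C,\delta>0.
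\end{equation}
\end{definition}

The constant $C$ may be arbitrarily large, and we may decrease $\delta$ freely. The flows of \cite{IP} used in \cite{DYY} are dispersing when their data are Schwartz. Remark \ref{large} gives examples of arbitrarily large norm.

We write $\bar X=\bJ\bar V$ and $\bar\U=\U[\bar X]$. The usual energy estimate and interpolation show that $\bar V$ is bounded in every $H^k$ and integrable in time in every $W^{k,\infty}$.

\subsection{The corrector and the slow system}
For $X_1(0)\in H^\infty$, let $X_1$ solve the linearized system
\begin{equation}\label{corr}
\partial_tX_1=d\cF_0(\bar X)X_1+\cF_1(\bar X).
\end{equation}
In the variables $W$ this system is symmetrizable hyperbolic, so $X_1\in C([0,\infty);H^\infty)$. Let $\sigma_1=(S_1,Y_1)$ be its last two components.

\begin{lemma}\label{lemsig}
As $t\to\infty$, $\sigma_1-\mathbf c\bar V$ converges in every $H^k$ to a limit $\sigma_0$. In particular $\sigma_1\to\sigma_0$ in $L^\infty$. The map $\sigma_1(0)\mapsto\sigma_0$ is an affine bijection of $\{(S,Y)\in H^\infty:\dv Y=0\}$. If
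\[
\eta:=\sup_t\|\bar V\|_{H^{N+6}}+\int_0^\infty\|\bar V\|_{W^{N+6,\infty}}\,dt
\]
is small, then $\|\sigma_0\|_{H^N}\le C_N(\|\sigma_1(0)\|_{H^{N+1}}+\eta)$.
\end{lemma}

\begin{proof}
By \eqref{fluid},
\[
\partial_tS_1+\bar u\cdot\nabla S_1=\mathsf h(\bar X),\qquad
\partial_tY_1-\curl(\bar u\times Y_1)+\nabla\bar\theta\times\nabla S_1=-\curl\mathsf f(\bar X).
\]
The linear part of the right side is $(\frac23\kappa_2\Delta\bar n,-\kappa_1\Delta\curl\bar u)=\mathbf c(-i\Lambda\bar V)$. So $\sigma_1-\mathbf c\bar V$ solves the same transport system with a source that is at least quadratic in $\bar V$. This source lies in $L^1_tH^k$, and the coefficients lie in $L^1_tW^{k,\infty}$.

Energy estimates in $H^{k+1}\times H^k$ are therefore uniform, both forward and backward in time. They give the bound and show that the time derivative lies in $L^1_tH^k$. They also allow us to solve uniquely with any prescribed value at $t=\infty$.
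\end{proof}

For $\sigma=(S,Y)$ put $n_s=-\dv E_s$, $\theta_s=\frac23(n_s+S)$ and $B_s=\Lambda_\perp^{-2}Y$. The \emph{slow system} is
\begin{equation}\label{slow}
\begin{cases}
\partial_\tau S+u_s\cdot\nabla S=\kappa_2\Delta\theta_s,\\
\partial_\tau Y-\curl(u_s\times Y)+\nabla\theta_s\times\nabla S=-\kappa_1\Delta\curl u_s,
\end{cases}
\qquad\sigma(0)=\sigma_0.
\end{equation}
One has $\curl B_s=-u_s$, $\Delta(n_s+\theta_s)=n_s$ and $S=\frac32\theta_s-n_s$. Thus \eqref{slow} is the vorticity form of the incompressible quasi-static Navier--Stokes--Fourier--Maxwell--Poisson system of \cite{AS}.

Its linear part is a heat operator plus a bounded operator. Since $\theta_s=\frac25S+\frac4{15}\Lambda_\parallel^{-2}S$, its nonlinear terms are first derivatives of products of $\sigma$ with $u_s$ or $\nabla\Lambda_\parallel^{-2}S$. Both of these are convolutions of $\sigma$ with integrable kernels. Hence
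\[
\tfrac{d}{d\tau}\|\sigma\|_{H^k}^2\le C_k(1+\|\sigma\|_{L^\infty}^2)\|\sigma\|^2_{H^k}.
\]
There is thus a maximal solution $\sigma\in C([0,\tau^*);H^\infty)$, and $\sigma$ is unbounded in $L^\infty$ if $\tau^*<\infty$. We set
\[
\U_s=\Big(\big(n_s+u_s\cdot v+\theta_s\tfrac{|v|^2-3}2\big)\mu,\ E_s,\ B_s\Big).
\]

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $\bar U$ be a dispersing flow, and let $N\ge3$, $0<\gamma<(2\sup\bar\theta)^{-1}$ and $X_1(0)\in H^\infty$. Let $\sigma$ and $\tau^*$ be as above. Suppose that the initial data $\U_0^\e$ satisfy $F_0^\e\ge0$, the two Gauss laws, and
\begin{equation}\label{data}
\big\|\U^\e_0-\U[\bar X(0)+\e X_1(0)]\big\|_{N,\gamma}=o(\e).
\end{equation}
\begin{enumerate}
\item[(i)] Let $0<\tau<\tau^*$. For small $\e$, \eqref{VMB} has a unique solution $\U^\e$ on $[0,\tau/\e]$, with $F^\e\ge0$. With $C$ independent of $t$ and $\e$,
\begin{equation}\label{rate}
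\|(\U^\e-\bar\U)(t)\|_{\infty,\gamma}\le C\e,\qquad \|(\U^\e-\bar\U)(t)\|_{N,\gamma}\le C\min\{1,\e(1+t)\}.
\end{equation}
\item[(ii)] If $0<\tau<\tau^*$ and $t_\e\to\infty$, then
\begin{equation}\label{second}
\lim_{\e\to0}\ \sup_{t_\e\le t\le\tau/\e}\Big\|\frac{\U^\e(t)-\bar\U(t)}{\e}-\U_s(\e t)\Big\|_{\infty,\gamma}=0.
\end{equation}
If $\tau^*<\infty$, there is no sequence $\e\to0$ along which the first bound in \eqref{rate} holds on $[0,\tau^*/\e)$ with a fixed constant.
\item[(iii)] There is $c_*>0$, depending only on $N$ and $\gamma$, with the following property. If $\|\sigma(\tau_0)\|_{H^N}<c_*$ for some $\tau_0\in[0,\tau^*)$, then for small $\e$ the solution is global and \eqref{rate} holds for all $t\ge0$.
\item[(iv)] If $\bar U\not\equiv0$ and $0<\tau<\tau^*$, then $\liminf_{\e\to0}\|(\U^\e-\bar\U)(\tau/\e)\|_{0,\gamma}>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
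{\rm(a)} Every dispersing flow is the limit of global solutions of \eqref{VMB} with local Maxwellian initial data, in the sense that \eqref{rate} holds on $[0,\infty)$.

{\rm(b)} There is $\eta_0>0$ with the following property. Suppose that a dispersing flow satisfies, with $N_0=10^4$,
\[
\|\bar U(t)\|_{H^{N_0}}+(1+t)^{101/100}\|\bar U(t)\|_{L^\infty}\le\eta_0\qquad(t\ge0).
\]
Then for small $\e$ the solution with data $\U_0^\e=\bar\U(0)$ is global, and \eqref{rate} holds on $[0,\infty)$ with $N=3$ and $\gamma=1/4$.
\end{corollary}

\begin{remark}
Part (b) concerns the initial data and the weight $\mu^{-1/2}$ of \cite{DYY}. It replaces their time of existence by $+\infty$, and their rate $\e^{1-a}$ in $L^\infty_x$ by $\e$. By \eqref{second}, the rate $\e$ is exact whenever $\sigma_0\ne0$. By (iv), convergence in $L^2$ holds for $t=o(1/\e)$ and fails at $t=\tau/\e$.
\end{remark}

\begin{remark}
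We do not prove that \eqref{rate} holds on $[0,\infty)$ for all data \eqref{data}. By (ii) and Lemma \ref{lemsig}, such a statement for even one flow would imply global regularity of the three-dimensional system \eqref{slow} for all $H^\infty$ data. We also ask for more regularity and localization of $\bar U(0)$ than \cite{DYY} does. Data at a distance of order one from local Maxwellians are not treated.
\end{remark}

\subsection{Key points of the proof}
The first ingredient is a stability estimate that tolerates errors of size $c\e$ on arbitrarily long intervals and at any amplitude (Proposition \ref{stab}). Caflisch's splitting \cite{Caf} moves the cubic growth in $v$ into a strongly damped equation. We then modify the $x$-derivatives so that they commute with the macroscopic projection. As a result no derivative costs a power of $\e$. The fluid dissipation and a cubic correction of the energy are obtained as in \cite{Duan}.

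The undamped flow $\bar U$ does not stay within $O(\e)$ of the kinetic solution in $L^2$. Following the idea of Rousset and Sun \cite{RS}, we compare instead with a damped irrotational flow. Their normal form is not available here, because the two wave speeds create space-time resonances \cite{GM,IP}. We use the fact that these resonances only emit outgoing waves. Such waves stay in the region where regularity under rotations gives the full decay $t^{-3/2}$. This leads to a self-improving decay estimate that needs no smallness (Proposition \ref{improve}).

Finally, errors of size $C\e$ with $C$ large cannot be absorbed. We therefore build an approximation that is accurate to $o(\e)$. It contains the corrector $X_1$, the slow flow and the linear Burnett terms.

\section{Preliminaries}\label{s4}

\subsection{Estimates on collision terms}
In this subsection $(\rho,u,\theta)$ is bounded in $W^{N+2,\infty}$, with $\rho,\theta\ge1/A$ and $2\gamma\theta\le1-1/A$. For $H$ with Gaussian decay let
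\[
\Gamma_H(f,g)=\iint|(v-v_*)\cdot\omega|H(v_*)\{f(v')g(v_*')-f(v)g(v_*)\}\,d\omega\,dv_*.
\]
The Cauchy--Schwarz inequality and the pre-post collisional change of variables give
\begin{equation}\label{tri}
|\langle\Gamma_H(f,g),h\rangle|\le C(|f|_\nu|g|_2+|f|_2|g|_\nu)|h|_\nu.
\end{equation}
Derivatives in $x$ and $v$ distribute over $H$, $f$ and $g$ by the Leibniz rule. The choice $H=e^{-\gamma|v|^2}$ gives \eqref{tri} for $Q$ in the weight $e^{\gamma|v|^2}$.

Put $\Gamma=\Gamma_{\sqrt M}$ and $\cL f=\Gamma(\sqrt M,f)+\Gamma(f,\sqrt M)$. Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\ker\cL$. The classical spectral gap (see \cite{Guo}) and \eqref{scal} give $-\langle\cL f,f\rangle\ge c|(I-\bP)f|_\nu^2$. If $\bP h=0$ for all $x$, then $\bP\partial^\alpha_\beta h$ is bounded by lower derivatives of $h$. Hence
\begin{equation}\label{coer}
-\langle\partial^\alpha_\beta\cL h,\partial^\alpha_\beta h\rangle\ge c|\partial^\alpha_\beta h|_\nu^2-C\sum_{(\alpha',\beta')<(\alpha,\beta)}|\partial^{\alpha'}_{\beta'}h|_\nu^2.
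\end{equation}

Write $L_M=-\nu_M+K_M$, where $\nu_M\approx\langle v\rangle$ is the collision frequency, and let $\chi_R=\chi(v/R_0)$.

\begin{lemma}\label{high}
Let $\gamma'\in\{\gamma/2,\gamma\}$. Let $\cT'$ be defined like $\cT$, with fields bounded in $W^{N,\infty}+H^N$. If $R_0$ is large and $\e$ is small, the following holds. Suppose that
\[
\cT'g+\e^{-1}\{\nu_Mg-(1-\chi_R)K_Mg\}=\e^{-1}\{Q(g,g)+Q^s(H,g)\}+\mathcal S.
\]
Assume that $\|g\|_{N,\gamma'}$ is small, and that $\langle v\rangle H$ is the sum of a term small in this norm and a term small in its $L^\infty_x$ version. Then there is a norm $y\approx\|g\|_{N,\gamma'}$ such that
\[
y'+c\e^{-1}y\le C\|\mathcal S\|_{N,\gamma'}.
\]
\end{lemma}

\begin{proof}
We first claim that $\|K_Mg\|_{N,\gamma'}\le C\|g\|_{N,\gamma'}$. This is clear for the loss part. For the gain parts we use Carleman's representation. After conjugation by the weight, their kernels are at most
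\[
C|v-z|^{-1}\int e^{-c|v_*|^2-c|z_*|^2}\,dz_*\le C|v-z|^{-1}e^{-c|v-z|^2}.
\]
Here the integral is over a plane and $v+v_*=z+z_*$. Schur's test applies, also when $M$ is replaced by its derivatives. This proves the claim.

Take $y^2=\sum_{|\alpha|+|\beta|\le N}\eta^{|\alpha|+|\beta|}\|e^{\gamma'|v|^2}\partial^\alpha_\beta g\|^2$. Since $|\partial^\alpha_\beta\nu_M|\le C\langle v\rangle$, for small $\eta$ the collision frequency gives the dissipation $c\e^{-1}\|g\|^2_{N,\gamma',\nu}$. Relative to $\|g\|^2_{N,\gamma',\nu}$, the other terms are as follows. The term with $K_M$ is supported in $|v|\ge R_0$ and contributes $C\e^{-1}R_0^{-1/2}$. The commutators of $\cT'$ with the derivatives and the weight contribute $C$. By \eqref{tri} and Sobolev embedding, the terms with $Q$ contribute a small multiple of $\e^{-1}$. All three are absorbed.
\end{proof}

\begin{lemma}\label{semig}
We have $Q(\mathcal G,\mathcal G)\subset\mathcal G$. If $\Phi\in\mathcal G$ is microscopic, then $e^{tL}\Phi$ decays exponentially in every seminorm of $\mathcal G$. In particular $L^{-1}\Phi\in\mathcal G$.
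\end{lemma}

\begin{proof}
The first claim follows from \eqref{tri}. By \eqref{coer}, $\mu^{-1/2}e^{tL}\Phi$ decays exponentially in every $H^k_v$. The linear, spatially homogeneous case of Lemma \ref{high}, with source $\chi_RK_\mu e^{tL}\Phi$, transfers this decay to every weight $\gamma<1/2$.
\end{proof}

\subsection{Estimates on linear waves}
We consider $l$-tuples of complex vector fields and a damping $\fD=\fD_\parallel P_\parallel+\fD_\perp P_\perp$, where the $\fD_\jmath(\xi)$ are radial $l\times l$ matrices. We assume that, for $0\le t\le t^*$,
\begin{equation}\label{D}
\begin{aligned}
|\partial_\xi^\alpha e^{-t\fD}|&\le C_\alpha\langle\xi\rangle^2\min\{|\xi|^{-1},\langle t\rangle\}^{|\alpha|},\\
\langle t\rangle|\partial_\xi^\alpha(\fD e^{-t\fD})|&\le C_\alpha\langle\xi\rangle^2|\xi|^{-|\alpha|}.
\end{aligned}
\end{equation}
By \eqref{damp}, this holds for $\fD=\fd$ uniformly in $\e$ and $t^*$. Put $\mathbb S(t)=e^{-t(i\Lambda+\fD)}$.

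Let $Z$ range over the translations $\partial_j$ and the rotations $\Omega_{jk}$, the latter acting as Lie derivatives. They commute with $\mathbb S(t)$. We write $f\la g$ if $f\le C_\varsigma t^\varsigma g$ for every $\varsigma>0$, where $t\ge1$ is the largest time involved. A family of functions $h$ is \emph{tempered at scale $T$} if
\[
\|\langle x/T\rangle^mZ^ah\|\le C_{m,a}T^{C}\quad\text{for all }m,a,\text{ with $C$ independent of }m,a.
\]
If in addition $\|h\|\la T^{-s}$, then by interpolation all these norms are $\la T^{-s}$.

We use the classical Klein--Gordon estimate \cite{MSW}: on $\R^n$, for $2\le q\le\infty$ and $k$ large,
\begin{equation}\label{MSW}
\|e^{it\Lambda_\jmath}h\|_{L^q}\le C\langle t\rangle^{-n(1/2-1/q)}\|h\|_{W^{k,q'}}.
\end{equation}
For $n=3$ and $q=\infty$ the rate is integrable, so the $TT^*$ argument gives $\|e^{it\Lambda}h\|_{L^2_tL^\infty}\le C\|h\|_{H^k}$. Writing $e^{-t\fD}=I-\int_0^t\fD e^{-t'\fD}dt'$ and using \eqref{D}, we obtain
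\begin{equation}\label{str}
\|\mathbb S(\cdot)h\|_{L^2(0,T;L^\infty)}\le C\log(2+T)\|h\|_{H^{k+2}}.
\end{equation}

\begin{lemma}\label{lin}
Let $h$ be tempered at scale $T$, with $\|h\|\la T^{-s}$. Let $w=\mathbf m(D)e^{\pm it\Lambda_\jmath}h$, where $|\partial^\alpha\mathbf m|\le C_\alpha\langle\xi\rangle^C|\xi|^{-|\alpha|}$. For $t\ge T$, $2\le q\le\infty$, $\varrho>0$ and $J\subset[0,\infty)$,
\begin{gather}
\|w\|_{L^q}\la(T/t)^{3/2-3/q}T^{-s},\label{L1}\\
\||x|w\|_{L^\infty}\la(T/t)^{1/2}T^{-s},\label{L2}\\
\nabla w=\tfrac xtw'+w'',\qquad\|w'\|\la T^{-s},\qquad\|w''\|\la(T/t)T^{-s},\label{L3}\\
\|1_{|\xi|\in J}\widehat w\|\la|J|^{1/2}T^{1/2-s},\qquad\|1_{|\xi|\le\varrho}\widehat w\|\la(\varrho T)^{3/2}T^{-s}.\label{L4}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|h\|_{W^{k,q'}}\la T^{3/2-3/q-s}$. So \eqref{L1} follows from \eqref{MSW} and Mikhlin's theorem. For $q=\infty$ use a large finite $q$ and Sobolev embedding.

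Let $f=\mathbf m(D)h$. By Hardy's inequality in $\xi$, $\|Z^af\|\la T^{-s}$ and $\||x|Z^af\|\la T^{1-s}$. If $c_\jmath$ is the speed of $\Lambda_\jmath$, then $\xi=c_\jmath^{-2}\Lambda_\jmath\nabla\Lambda_\jmath$. Writing $\nabla\Lambda_\jmath e^{\pm it\Lambda_\jmath}$ as a $\xi$-derivative gives \eqref{L3}. The first bound in \eqref{L4} follows from the trace inequality $\int_{|\xi|=\varrho}|\widehat f|^2\le C\|\widehat f\|\|\nabla\widehat f\|$. The second follows from $|\widehat h|\le\|h\|_{L^1}$.

For \eqref{L2}, use polar coordinates with axis $x$:
\[
w(t,x)=c\int_0^\infty\int_{-1}^1e^{i\varrho|x|z\pm it\Lambda_\jmath(\varrho)}\mathsf A(\varrho,z)\,\varrho^2\,dz\,d\varrho.
\]
Here $\mathsf A$ is the mean of $\widehat f(\varrho\omega)$ over the circle $\omega\cdot x=z|x|$. Both $|\mathsf A|$ and $|\partial_z\mathsf A|$ are bounded by $C\|\widehat f(\varrho\,\cdot)\|_{H^4(\mathbb S^2)}$, and the same holds for their $\varrho$-derivatives in terms of $\partial_\varrho\widehat f$.

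Integrate by parts in $z$. Then $|x|w$ is a superposition, of bounded mass, of one-dimensional Klein--Gordon waves. Their data have the form $\widehat g=1_{\varrho>0}\varrho\mathsf A(\varrho,\pm1)$ or $\widehat g=1_{\varrho>0}\varrho\,\partial_z\mathsf A(\varrho,z)$. By Hardy's inequality,
\[
\|g\|_{L^1(\R)}\le C\|\widehat g\|_{L^2}^{1/2}\|\widehat g\,'\|_{L^2}^{1/2}\la T^{1/2-s},
\]
and likewise for derivatives of $g$. Now apply \eqref{MSW} with $n=1$.
\end{proof}

\subsection{Resonances}
Let $\Lambda_0,\Lambda_1,\Lambda_2\in\{\Lambda_\parallel,\Lambda_\perp\}$ have speeds $c_0,c_1,c_2$, and let $\iota_1,\iota_2=\pm1$. With $\xi=\zeta+\eta$, put
\[
\Phi=\Lambda_0(\xi)-\iota_1\Lambda_1(\zeta)-\iota_2\Lambda_2(\eta),\qquad\Xi=\iota_1\nabla\Lambda_1(\zeta)-\iota_2\nabla\Lambda_2(\eta).
\]
Thus $\Xi=\nabla_\eta\Phi$ at fixed $\xi$.

\begin{lemma}\label{geo}
There are a finite set $\mathcal Z\subset[0,\infty)$ containing $0$ and a constant $C_0$ with the following property. Let $\sL\ge2$ and $\lambda=\sL^{-C_0}$. If $|\zeta|,|\eta|\le2\sL$ and $|\Phi|,|\Xi|\le2\lambda$, then $\dist(|\eta|,\mathcal Z)<1/\sL$, and
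\begin{equation}\label{out}
|(1-\vartheta)\nabla\Lambda_0(\xi)+\vartheta\iota_1\nabla\Lambda_1(\zeta)|\ge2\lambda\qquad(0\le\vartheta\le1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\Xi=0$, and let $y=\iota_1\nabla\Lambda_1(\zeta)$. Then $|y|<\min\{c_1,c_2\}$. With $\gamma_j=(1-|y|^2/c_j^2)^{-1/2}$ we have $\Lambda_j=\gamma_j$ for $j=1,2$, and
\[
\zeta=\iota_1\gamma_1c_1^{-2}y,\qquad\eta=\iota_2\gamma_2c_2^{-2}y.
\]
On this set $\Phi$ is an analytic semialgebraic function of $|y|$, equal to $1-\iota_1-\iota_2\ne0$ at $y=0$. So it has finitely many zeros, all with $y\ne0$. Let $\mathcal Z$ consist of $0$ and the corresponding values of $|\eta|$, for all choices of speeds and signs.

At such a zero, $\iota_1\gamma_1+\iota_2\gamma_2=\Lambda_0>0$. If both signs are positive, $\xi$ is a positive multiple of $y$. If, say, $\iota_1=1$ and $\iota_2=-1$, then $\gamma_1>\gamma_2$, so $c_1<c_2$, and $\xi$ is again a positive multiple of $y$. The vector in \eqref{out} therefore does not vanish where $\Phi=\Xi=0$.

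Now consider two minima over $|\zeta|,|\eta|\le2\sL$. The first is that of $|\Phi|+|\Xi|$ subject to $\dist(|\eta|,\mathcal Z)\ge1/\sL$. The second is that of $|\Phi|+|\Xi|$ plus the left side of \eqref{out}, with $0\le\vartheta\le1$. Both are positive, nonincreasing, semialgebraic functions of $\sL$. Such functions are bounded below by a power of $\sL$ \cite[Appendix A.2]{Hor}.
\end{proof}

For a small $p>0$ and large $T$ we put
\begin{equation}\label{par}
\sL=T^p,\qquad\lambda=\sL^{-C_0},\qquad T_1=\lambda T^{1-p},\qquad\mathcal C_t=\{|x|\le t^{1-C_0p}\}.
\end{equation}

\begin{lemma}\label{near}
On $[T,2T]$ let $\widehat z_j=e^{-it\iota_j\Lambda_j}a_j(t,\xi)$ for $j=1,2$, where $a_j$ is supported in $|\xi|\le2\sL$ and $|\partial_\xi^\alpha a_j|\le C_\alpha T^CT_1^{|\alpha|}$. Define $\dot z_j$ by replacing $a_j$ with $\partial_ta_j$, and suppose that $\|z_j\|_{L^4}+T\|\dot z_j\|_{L^4}\le\mathsf z_j$. For a classical symbol $m$ and $t\ge T$,
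\[
\int_T^{\min\{t,2T\}}\mathbb S(t-t')m(D)(z_1z_2)(t')\,dt'=I^g+I^o,
\]
where, for $q=2,\infty$ and with $C$ independent of $p$,
\[
\|I^g(t)\|_{L^q}\la\sL^C(T/t)^{3/2-3/q}(\mathsf z_1\mathsf z_2+T^{-10}).
\]
Moreover $|I^o|\le C_kT^{-k}$ on $\mathcal C_t$ for every $k$. If $a_2$ vanishes where $\dist(|\xi|,\mathcal Z)<1/\sL$, then $I^o=0$.
\end{lemma}

\begin{proof}
Split the output by $P_\parallel$ and $P_\perp$, so that it has a scalar phase $\Lambda_0$. Let $I^o$ be the part of the Fourier integral with the factor $\chi(\Phi/\lambda)\chi(\Xi/\lambda)$. The last assertion then follows from Lemma \ref{geo}.

The phase of $I^o(t,x)$ is
\[
x\cdot\xi-(t-t')\Lambda_0(\xi)-t'\iota_1\Lambda_1(\xi-\eta)-t'\iota_2\Lambda_2(\eta).
\]
On $\mathcal C_t$ we have $|x|\le\lambda t$. By \eqref{out} with $\vartheta=t'/t$, the $\xi$-gradient of the phase is at least $\lambda t$. By \eqref{out} with $\vartheta=0$, also $|\xi|\ge c\lambda$, so the output symbols are smooth at scale $\lambda$. Each integration by parts in $\xi$ gains $\max\{T_1,\lambda^{-1}\}/(\lambda t)\le T^{-p}$. This bounds $I^o$.

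With $t_1=\min\{t,2T\}$, the rest is $I^g=P_\jmath e^{-(t-t_1)\fD}e^{-it\Lambda_0}h$. We estimate $h$ in two parts.

On the part with the factor $\chi(\Phi/\lambda)(1-\chi(\Xi/\lambda))$, each integration by parts in $\eta$ gains $T^{-p}$. This part is negligible.

On the part with the factor $1-\chi(\Phi/\lambda)$, integrate by parts in $t'$. The symbol $(1-\chi(\Phi/\lambda))/\Phi$, smoothly restricted to $|\zeta|,|\eta|\le4\sL$, has a kernel of $L^1$ norm at most $\sL^C$. It therefore maps $L^4\times L^4$ to $L^2$ with that norm. The time derivative falls on $a_1$, on $a_2$ or on $e^{-(t_1-t')\fD}$. By \eqref{D}, the last case costs a factor $\sL^2\log T$ after integration.

Hence $\|h\|\la\sL^C(\mathsf z_1\mathsf z_2+T^{-10})$. Also $h$ has frequencies at most $4\sL$, and $\|\langle x/T\rangle^kh\|\le C_kT^C$ for all $k$. The proof of \eqref{L1} uses a fixed number of ordinary derivatives, so it applies with a further loss $\sL^C$.
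\end{proof}

\section{A priori estimates}\label{s5}

\subsection{Estimates on the kinetic remainder}
Let $N\ge3$ and $A\ge2$, and let a smooth pair $(X,G)$ as in Section \ref{s2} be given on an interval $J$ starting at $t_0$. Put
\[
\nn H^2=\sum_{|\alpha|+|\beta|\le N+1}\int|\partial^\alpha_\beta H|^2M^{-2+1/A}dv,\qquad
a(t)=\|(W-W_0,\partial_tW)\|_{W^{N+2,\infty}}+\|\nn G\|_{L^\infty}.
\]

\begin{proposition}\label{stab}
Assume that
\begin{equation}\label{hyp}
a\le A,\qquad\int_Ja\,dt\le A,\qquad\rho,\theta\ge1/A,\qquad2\gamma\theta\le1-1/A.
\end{equation}
Write $r=r_1+r_2$ with $P_0r_2=0$. Let $\U^\e(t_0)$ satisfy the Gauss laws and $F^\e(t_0)\ge0$, and set
\[
\mathfrak e=\|(\U^\e-\U^a)(t_0)\|_{N,\gamma}+\int_J\big(\|\nn{r_1}\|+\|(r_E,r_B)\|_{H^N}\big)dt+\Big(\e\int_J\|\nn{r_2}\|^2dt\Big)^{1/2}.
\]
There are $c,C,\e_0>0$, depending only on $N$, $\gamma$ and $A$, with the following property. If $\e\le\e_0$ and $\mathfrak e\le c\e$, then \eqref{VMB} has a unique solution on $J$, it satisfies $F^\e\ge0$, and
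\[
\sup_J\|\U^\e-\U^a\|_{N,\gamma}\le C\mathfrak e.
\]
\end{proposition}

Solutions are understood in the class where $\|\U^\e-\U^a\|_{N,\gamma}$ is continuous and $\|F^\e-F^a\|_{N,\gamma,\nu}$ is locally square integrable in time.

\begin{proof}
\emph{Step 1. Splitting.} Write $\U^\e-\U^a=(R,\tE,\tB)$, $\mathsf K=\tE+v\times\tB$ and $\cT^\e=\cT-\mathsf K\cdot\nabla_v$. Then
\begin{equation}\label{Req}
\cT^\e R=\e^{-1}\{L_MR+Q(R,R)\}+Q^s(G,R)+\mathsf K\cdot\nabla_vF^a-r.
\end{equation}
We solve this as $R=g+\sqrt Mf$, with $g(t_0)=R(t_0)$, $f(t_0)=0$ and
\begin{align}
\cT^\e g+\tfrac1\e\{\nu_Mg-(1-\chi_R)K_Mg\}&=\tfrac1\e\{Q(g,g)+Q^s(\sqrt Mf+\e G,g)\}+\mathcal S-r_1,\label{geq}\\
\cT^\e f+v\cdot\tE\big(\sqrt M+\tfrac12f\big)&=\tfrac1\e\{\cL f+\Gamma(f,f)+M^{-\frac12}\chi_RK_Mg\}-M^{-\frac12}r_2.\label{feq}
\end{align}
Here
\begin{align*}
\mathcal S={}&Q^s(G,\sqrt Mf)-f\,\cT\sqrt M+f\big(\mathsf K\cdot\nabla_v\sqrt M+\tfrac12v\cdot\tE\sqrt M\big)\\
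&+\big(\mathsf K\cdot\nabla_vF^a+v\cdot\tE M\big).
\end{align*}
These equations are coupled to the Maxwell equations for $(\tE,\tB)$. Local solutions are obtained by the usual iteration, in which the transport terms and the collision frequency are treated implicitly \cite{Guo}. It remains to prove a priori bounds. Let
\[
h=(I-\bP)f,\qquad\phi=(\sa,\sB,\sC)=\big\langle f,(1,v,\tfrac{|v|^2-3}3)\sqrt M\big\rangle,
\]
\[
\cE=\|f\|_N^2+\|(\tE,\tB)\|^2_{H^N},\qquad\cD=\e^{-1}\|h\|_{N,\nu}^2+\e\|\nabla\phi\|^2_{H^{N-1}}.
\]
We work under the a priori assumption that $\cE^{1/2}+\|g\|_{N,\gamma/2}+\|R\|_{N,\gamma}$ is at most a small multiple of $\e$.

Each term of $\mathcal S$ vanishes when $W\equiv W_0$ and $G=0$. Also $e^{\gamma|v|^2/2}\sqrt M$ has Gaussian decay, which absorbs all powers of $v$. Hence $\|\mathcal S\|_{N,\gamma/2}\le Ca\cE^{1/2}$. For the first term of $\mathcal S$ this uses \eqref{tri} in a slightly stronger weight. Lemma \ref{high} gives, with $y\approx\|g\|_{N,\gamma/2}$,
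\begin{equation}\label{gest}
y(t)+\e^{-1}\int_{t_0}^ty\le C\mathfrak e+C\int_{t_0}^ta\cE^{1/2}.
\end{equation}

We now estimate $f$. The admissible errors are bounded by a multiple of
\[
\cN=a\cE+\big(\e^{-1}y+\|(r_E,r_B)\|_{H^N}\big)\cE^{1/2}+\e^{1/2}\|\nn{r_2}\|\cD^{1/2}+(\e+\e^{-1}\cE^{1/2})\cD.
\]
Let $\mathfrak X=\|h\|_{N,\nu}+\|\nabla\phi\|_{H^{N-1}}$. Then $\mathfrak X\|h\|_{N,\nu}\le C\cD$ and $\mathfrak X^2\le C\e^{-1}\cD$. Use \eqref{tri}, Sobolev embedding and $\|\phi\|_{L^\infty}\le C\|\nabla\phi\|_{H^1}$. For $|\alpha|+|\beta|\le N$ they give
\begin{equation}\label{prod}
\big\|\langle v\rangle^{-\frac12}\big(\partial^\alpha_\beta\Gamma(f,f),\ \partial^\alpha_\beta(v\cdot\tE f),\ [\partial^\alpha_\beta,\mathsf K\cdot\nabla_v]f\big)\big\|\le C\cE^{1/2}\mathfrak X.
\end{equation}

\emph{Step 2. Moment equations.} Let $\mathsf A$ and $\mathsf q$ be the moments of $\sqrt Mf$ against $v\otimes v-\frac13|v|^2I$ and $\frac12(|v|^2-5)v$. Put $\mathsf H^2=\sum_{|\alpha|\le N}\|\partial^\alpha h\|_\nu^2$. Up to an error $O(a)f$,
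\[
\bP f=\big(\sa+\sB\cdot v+\sC\tfrac{|v|^2-3}2\big)\sqrt\mu.
\]
Thus $\|(\mathsf A,\mathsf q)\|_{H^N}\le C(\mathsf H+a\cE^{1/2})$. Testing \eqref{feq} with polynomials times $\sqrt M$ gives
\begin{equation}\label{mom}
\begin{gathered}
\partial_t\sa+\dv\sB=\ell,\qquad\partial_t\sC+\tfrac23\dv(\sB+\mathsf q)=-\tfrac23\sB\cdot\tE+\ell,\\
\partial_t\sB+\nabla(\sa+\sC)+\tE+\dv\mathsf A=-\sa\tE-\sB\times\tB+\ell,\\
\partial_t\mathsf A+\nabla\sB+\nabla\sB^{\mathsf T}-\tfrac23\dv\sB\,I=\ell+\ell',\qquad\partial_t\mathsf q+\tfrac52\nabla\sC=\ell+\ell'.
\end{gathered}
\end{equation}
Here $\ell$ and $\ell'$ denote terms with
\[
\|\ell\|_{H^{N-1}}\le C(a\cE^{1/2}+\e^{-1}y),\qquad\|\ell'\|_{H^{N-1}}\le C\big(\e^{-1}\mathsf H+\e^{-1}\cE^{1/2}\mathfrak X+\|\nn{r_2}\|\big).
\]
The fields satisfy $\partial_t\tE-\curl\tB=\sB+\int vg\,dv-r_E$, $\partial_t\tB+\curl\tE=-r_B$, $\dv\tE=-\sa-\int g\,dv$ and $\dv\tB=0$. Define
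\begin{gather*}
I_1=(\mathsf A,\nabla\sB)_{H^{N-1}}+(\mathsf q,\nabla\sC)_{H^{N-1}},\qquad I_2=(\sB,\nabla\sa)_{H^{N-1}},\\
I_3=(\nabla\sB,\nabla\tE)_{H^{N-2}},\qquad I_4=-(\nabla\tE,\nabla\curl\tB)_{H^{N-3}}.
\end{gather*}
Differentiate these in time and integrate by parts. Up to errors $C\e^{-1}\cN$, and with norms of $\nabla\phi$ taken in $H^{N-1}$, we obtain
\begin{align*}
I_1'+c\|\nabla(\sB,\sC)\|^2&\le C\e^{-2}\mathsf H^2+C\mathsf H(\|\nabla\phi\|+\|\nabla\tE\|_{H^{N-2}}),\\
I_2'+c\|\nabla\sa\|^2&\le C\|\nabla(\sB,\sC)\|^2+C\mathsf H^2,\\
I_3'+c\|\nabla\tE\|^2_{H^{N-2}}&\le C\|\nabla\phi\|^2+C\mathsf H^2+C\|\nabla\phi\|\|\nabla^2\tB\|_{H^{N-3}},\\
I_4'+c\|\nabla^2\tB\|^2_{H^{N-3}}&\le C\|\nabla\tE\|^2_{H^{N-2}}+C\|\nabla\phi\|^2.
\end{align*}
In the second line, Gauss's law gives the term $(\tE,\nabla\sa)$ the good sign. In the first and third lines, one derivative is moved off the field at top order. Take $I=I_1+\eta_1I_2+\eta_2(I_3+\eta_3I_4)$, choosing first $\eta_1$ and $\eta_3$ small and then $\eta_2$ small. Then $|I|\le C\cE$ and
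\begin{equation}\label{mac}
\e I'+c\e\|\nabla\phi\|^2_{H^{N-1}}\le C\e^{-1}\mathsf H^2+C\cN.
\end{equation}

\emph{Step 3. Space derivatives.} For $|\alpha|\le N$ let
\[
\Pi_\alpha=\bP\partial^\alpha\bP+(I-\bP)\partial^\alpha(I-\bP)=\partial^\alpha+(2\bP-I)[\partial^\alpha,\bP].
\]
This operator commutes with $\bP$. The difference $\Pi_\alpha-\partial^\alpha$ has order at most $|\alpha|-1$ in $x$. Its coefficients are integral operators in $v$ with Schwartz kernels of size $O(a)$. Its commutator with $\cT^\e$, applied to $f$, is therefore $O(a\cE^{1/2})$ in $L^2$.

Apply $\Pi_\alpha$ to \eqref{feq} and pair with $\Pi_\alpha f$. The terms $\cL f$, $\Gamma(f,f)$ and $M^{-1/2}r_2$ are microscopic, so they are paired only with $(I-\bP)\partial^\alpha h$. Thus \eqref{coer} applies to the first, and the other two give $C\cN$, by \eqref{prod} for $\Gamma$. The term with $K_Mg$ gives $C\e^{-1}y\cE^{1/2}$.

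The commutator $[\partial^\alpha,(E+v\times B)\cdot\nabla_v]$ gives $Ca\|f\|^2_{N,\nu}\le C\cN$. The term $v\cdot\tE\sqrt M$ gives $(\partial^\alpha\tE,\partial^\alpha\sB)+O(a\cE)$, whose main part cancels with the Maxwell energy identity. For $\alpha\ne0$ we have $\|\partial^\alpha f\|_\nu\le C(\mathfrak X+a\cE^{1/2})$. So the nonlinear field terms give $C\cN$ by \eqref{prod}.

For $\alpha=0$ one term remains. By \eqref{mom},
\[
-\tfrac12(v\cdot\tE f,f)=-\int\tE\cdot\sB\,(\sa+\sC)\,dx+O(\cN)=\frac12\frac{d}{dt}\int|\sB|^2(\sa+\sC)\,dx+O(\cN).
\]
Indeed, the other terms in this time derivative contain $\ell$, a gradient of $(\phi,\mathsf A,\mathsf q)$, or three factors $\phi$ and one field. They are admissible because $\|\phi\|_{L^\infty}\le C\mathfrak X$.

Sum over $\alpha$ with weights that decrease rapidly in $|\alpha|$. We obtain a functional $\cE_x\approx\sum_{|\alpha|\le N}\|\partial^\alpha(f,\tE,\tB)\|^2$ with
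\begin{equation}\label{xest}
\cE_x'+c\e^{-1}\mathsf H^2\le C\cN.
\end{equation}

\emph{Step 4. Mixed derivatives.} We have
\[
\cT^\e h=(I-\bP)\cT^\e f+\bP\cT^\e h-(I-\bP)\cT^\e\bP f.
\]
Insert \eqref{feq}, in which $I-\bP$ annihilates $v\cdot\tE\sqrt M$. Apply $\partial^\alpha_\beta$ with $|\beta|\ge1$, so that $|\alpha|\le N-1$, and pair with $\partial^\alpha_\beta h$. The derivatives of the last two terms above are bounded in $L^2$ by
\[
C\big(\mathsf H+\|\nabla\phi\|_{H^{N-1}}+a\cE^{1/2}+\cE^{1/2}\mathfrak X\big).
\]
The commutators with $\cT$ give $C\|h\|^2_{N,\nu}\le C\e\cD$. By \eqref{coer} and \eqref{prod}, a weighted sum $\cE_v$ of the $\|\partial^\alpha_\beta h\|^2$ satisfies
\begin{equation}\label{vest}
\cE_v'+c\e^{-1}\sum_{|\beta|\ge1}\|\partial^\alpha_\beta h\|_\nu^2\le C\e^{-1}\mathsf H^2+C\e\|\nabla\phi\|^2_{H^{N-1}}+C\cN.
\end{equation}

\emph{Step 5. Conclusion.} Add to \eqref{xest} a small multiple of \eqref{mac} and a much smaller multiple of \eqref{vest}. The a priori assumption absorbs the last term of $\cN$, and Young's inequality handles the term with $r_2$. We obtain $\widetilde\cE\approx\cE$ with
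\[
\widetilde\cE'\le Ca\cE+C\big(\e^{-1}y+\|(r_E,r_B)\|_{H^N}\big)\cE^{1/2}+C\e\|\nn{r_2}\|^2.
\]
By \eqref{gest}, the function $z(t)=\sup_{[t_0,t]}\cE^{1/2}$ satisfies $z\le C\mathfrak e+C\int az$. Gronwall's inequality gives $z+y\le C\mathfrak e$. In particular $\|R\|_{N,\gamma/2}\le C\mathfrak e$.

Now apply Lemma \ref{high} to \eqref{Req}, with $\gamma'=\gamma$ and $H=\e G$. The source is $\e^{-1}\chi_RK_MR+\mathsf K\cdot\nabla_vF^a-r$. Its norm is at most $C(\e^{-1}\mathfrak e+\|\nn{r_1}\|+\|\nn{r_2}\|)$. Integrating against $e^{-ct/\e}$ gives $\|R\|_{N,\gamma}\le C\mathfrak e$. This closes the a priori assumption if $\mathfrak e\le c\e$.

Let $\nu[F]$ be the collision frequency of $F$, and $Q^+$ the gain part of $Q$. The negative part $F_-$ of $F^\e$ satisfies
\[
\cT^\e F_-+\e^{-1}\nu[F^\e]F_-\le2\e^{-1}Q^+(|F^\e|,F_-).
\]
We have $F^\e-M=O(\e)$, and $K_M$ and its gain part are bounded. So the weighted $L^2$ estimate gives $\frac d{dt}\|F_-\|^2_{0,\gamma}\le C\e^{-1}\|F_-\|^2_{0,\gamma}$, whence $F_-=0$. The same $L^2$ estimate for the difference of two solutions gives uniqueness.
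\end{proof}

\subsection{Improvement of the decay rate}
Consider, on $[1,t^*]$, a system
\begin{equation}\label{abs}
\partial_tV+(i\Lambda+\fD)V=\cQ,
\end{equation}
where $\fD$ satisfies \eqref{D}. We assume that $\cQ$ is a finite sum of terms
\[
m(D)(w_2\,\partial_jw_1)\qquad\text{and}\qquad m(D)(\psi(w)w_1w_2w_3).
\]
Here $\psi$ is smooth, each factor is a component of a multiplier applied to $V$ or $V^*$, and all symbols are classical of order at most $2$. The nonlinearity in \eqref{KG} has this form.

\begin{proposition}\label{improve}
There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Let $V(1)$ be a Schwartz function. Suppose that on $[1,t^*]$
\[
\|Z^aV\|\le C_a\quad\text{for all }a,\qquad\|V\|_{L^\infty}\le Ct^{-1-\delta}.
\]
Then $\|Z^aV\|_{L^\infty}\le C_a't^{-1-3\delta/2}$. The constants $C_a'$ depend on the bounds in the hypotheses, but not otherwise on $t^*$ or $\fD$.
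\end{proposition}

\begin{proof}
\emph{Step 1. Decomposition in time.} By interpolation, $\|Z^aV\|_{L^\infty}\la t^{-1-\delta}$. So $\|Z^a\cQ\|\la t^{-1-\delta}$, and the cubic terms are $\la t^{-2-2\delta}$ in $L^2$. We claim that
\begin{equation}\label{wt}
\|\langle x\rangle^kZ^aV\|\le C_{k,a}t^k.
\end{equation}
The radial Sobolev inequality $\|\langle x\rangle w\|_{L^\infty}\le C\sum_{|b|\le3}\|Z^bw\|$ shows that \eqref{wt} for $k-1$ implies $\|\langle x\rangle^kZ^a\cQ\|\le Ct^{k-1}$. By \eqref{D},
\[
\|\langle x\rangle^k\mathbb S(t)h\|\le C\sum_{j\le k}\langle t\rangle^{k-j}\|\langle x\rangle^jh\|_{H^2}.
\]
Duhamel's formula then gives \eqref{wt} by induction on $k$.

For $T=1,2,4,\dots$ let $I_T=[T,2T]\cap[1,t^*]$ and
\[
V_T(t)=\int_{I_T\cap[1,t]}\mathbb S(t-t')\cQ(t')\,dt'.
\]
We add $\mathbb S(t-1)V(1)$ to $V_1$, so that $V=\sum_{T\le t}V_T$. For $t\in I_T$ the function $e^{it\Lambda}V_T(t)$ is tempered at scale $T$. Afterwards $V_T$ evolves by $\mathbb S$. Consider the property
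\[
(P_s)\qquad\sup_{I_T}\|V_T\|\la T^{-s}\quad\text{for all }T.
\]
It holds for $s=\delta$. Under $(P_s)$, Lemma \ref{lin} applies to the part $w_{j,T}$ of each factor $w_j$ that comes from $V_T$.

Suppose that a part of $\cQ$ is tempered at scale $T$, with norm $\la T^{-s}$ in $L^1(I_T;L^2)$. Then its contribution to $V_T$ satisfies Lemma \ref{lin} with this $s$. All parts that we estimate in $L^1(I_T;L^2)$ are tempered, so outer multipliers can be ignored. The cubic terms qualify with $s=1+2\delta$. It remains to study $w_2\partial w_1$ on $I_T$ for large $T$.

\emph{Step 2. Proof of $(P_{1/2})$.} Assume $(P_s)$ with $s\le1$, and let $s_-=\min\{s,\frac12\}$. For a small $\varkappa>0$, write $w_1=w_1^n+w_1^f$, where $w_1^n$ is the sum of the $w_{1,T'}$ with $T'\le T^\varkappa$.

By \eqref{L2}, $\||x|w_2\|_{L^\infty}\la T^{-s_-}$. By \eqref{L3}, $\partial w_1^f=\frac xtw'+w''$ with $\|w'\|\la T^{-\varkappa s}$ and $\|w''\|\la T^{-s}$. Hence
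\begin{equation}\label{far}
\|w_2\partial w_1^f\|_{L^1(I_T;L^2)}\la T^{-s_--\varkappa s}+T^{-s-\delta}.
\end{equation}
By \eqref{L1}, $\|\partial w_1^n\|_{L^\infty}\la T^{-3/2+\varkappa(3/2-s)}$. So $(P_s)$ with $s\le\frac12$ implies $(P_{s'})$ for
\[
s'=\min\{s+\varkappa s,\ s+\delta,\ \tfrac12-\tfrac32\varkappa\}.
\]
Finitely many iterations reach $\frac12-\frac32\varkappa$. Since $\varkappa$ is arbitrary, $(P_{1/2})$ follows.

\emph{Step 3. Proof of $(P_{1/2+3\delta})$.} Assume $(P_s)$ with $\frac12\le s\le1$. We use \eqref{par} with a small absolute constant $p=p_0$, and take $\varkappa=p_0/4$.

We first note how Lemma \ref{near} is applied. Let $w$ be a sum of pieces $w_{j,T'}$ with $T'\le T_1$. Its frequencies above $\sL$ are negligible. By \eqref{L4} and Bernstein's inequality,
\begin{equation}\label{low}
\|\chi(T_1D)w\|_{L^\infty}\la T_1^{-3/2-s}.
\end{equation}
Split the rest of $w$ by $P_\parallel$ and $P_\perp$. By \eqref{D}, the resulting waves satisfy the amplitude bounds of Lemma \ref{near}. Their constants $\mathsf z_j$ are given by \eqref{L1} with $q=4$.

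Let $\psi_\sL$ be a radial cutoff, smooth at scale $1/\sL$. We take it to vanish where $\dist(|\xi|,\mathcal Z)<1/\sL$ or $|\xi|\ge2\sL$, and to equal $1$ where $\dist(|\xi|,\mathcal Z)\ge2/\sL$ and $|\xi|\le\sL$. Put
\[
w_2^n=\psi_\sL(D)\sum_{T'\le T^{1/2}}w_{2,T'}.
\]
By \eqref{L4}, $\|w_2-w_2^n\|\la T^{-1/4}+\sL^{-1/2}$. Therefore
\[
\|(w_2-w_2^n)\partial w_1^n\|_{L^1(I_T;L^2)}\la T^{-1/2+\varkappa}\sL^{-1/2}=T^{-1/2-p_0/4}.
\]
In $w_2^n\partial w_1^n$, the low frequencies of $w_1^n$ contribute $TT_1^{-2}\le T^{-3/4}$, by \eqref{low}. To the rest we apply Lemma \ref{near}, with $I^o=0$, $\mathsf z_1\la T^{-3/4+\varkappa/4}$ and $\mathsf z_2\la\sL^CT^{-5/8}$. If $p_0$ is small, the result is $O(T^{-5/4})$ in $L^2\cap L^\infty$, together with three derivatives.

With \eqref{far}, this proves $(P_{s'})$ for $s'=\min\{s+\delta,\frac12+\frac{p_0}8\}$. Take $\delta_0=p_0/24$. Three iterations give $(P_s)$ for
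\[
s=\tfrac12+3\delta,
\]
and we fix this value from now on.

The last iteration writes $V_T$ as the sum of two terms. One is the Duhamel integral of a source of size $T^{-s}$ in $L^1_tH^K$. The other is $O(T^{-5/4})$ in $W^{3,\infty}$ on $I_T$. So \eqref{str} also gives
\begin{equation}\label{avg}
\|V_{T'}\|_{L^2(I_T;W^{3,\infty})}\la(T')^{-s}\qquad(T'\le T).
\end{equation}

\emph{Step 4. The interior region.} We now use \eqref{par} with $p\ll\delta$, and absorb $\partial$ into $w_1$. By \eqref{L2}, any sum $w$ of pieces satisfies
\begin{equation}\label{ext}
|w(t,x)|\la t^{-3/2+C_0p}\qquad(x\notin\mathcal C_t).
\end{equation}
Let $m$ range over the identity and the finitely many symbols that define the factors. Consider the property
\[
(R_\varrho)\qquad\|m(D)V_T(t)\|_{L^q(\mathcal C_t)}\la(T/t)^{3/2-3/q}T^{-\varrho}\quad\text{for }T\le t\le T^{10},\ q=2,\infty.
\]
By \eqref{L1} it holds for $\varrho=s$. Assume $(R_\varrho)$ with $\varrho\le\frac32$. Split both factors as $w_j=w_j^n+w_j^f$, now according to $T'\le T_1$ or $T'>T_1$. Then
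\[
w_1w_2=w_1^nw_2^n+w_1^fw_2+w_1w_2^f-w_1^fw_2^f.
\]

Consider the last three terms in $L^1(I_T;L^2)$, and put a factor $w^f$ in $L^2_x$. Outside $\mathcal C_t$, this factor is $\la T_1^{-s}$, so \eqref{ext} gives the bound $T^{-1-3\delta+Cp}$. Inside $\mathcal C_t$, this factor is $\la T_1^{-\varrho}$ by $(R_\varrho)$. The other factor is $\la T^{-\delta}$ in $L^1(I_T;L^\infty)$: for $w_j$ by hypothesis, and for $w_j^f$ by \eqref{avg}. This gives the bound $T^{-\varrho-\delta+Cp}$.

In $w_1^nw_2^n$, the low frequencies contribute $T^{-1-3\delta+Cp}$ by \eqref{low}. For the rest, Lemma \ref{near} applies with
\[
\mathsf z_j\la\sum_{T'\le T_1}(T'/T)^{3/4}(T')^{-s}\la T^{-s}.
\]
The term $I^g$ satisfies the bounds in $(R_{\varrho'})$ with $\varrho'=1+6\delta-Cp$. The term $I^o$ is negligible on $\mathcal C_t$ for $t\le T^{10}$.

Including the cubic terms, we see that $(R_\varrho)$ implies $(R_{\varrho'})$ for
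\[
\varrho'=\min\{\varrho+\delta,\ 1+2\delta\}-Cp.
\]
Choose $p$ with $Cp\le\delta/4$. Finitely many iterations give $(R_\varrho)$ with $\varrho=1+\frac74\delta$.

We can now sum the pieces. On $\mathcal C_t$, those with $t\le T^{10}$ are $\la t^{-1-7\delta/4}$. Those with $t>T^{10}$ are $\la t^{-3/2}T\le t^{-7/5}$, by \eqref{L1}. Outside $\mathcal C_t$ we use \eqref{ext}. Thus $\|V\|_{L^\infty}\la t^{-1-7\delta/4}$, and interpolation concludes the proof.
\end{proof}

\subsection{Estimates on the damped flow}

\begin{proposition}\label{flow}
Let $\bar V$ be a dispersing flow, with $\delta\le\delta_0$ in \eqref{disp}. Fix $T_0\ge0$ and a Schwartz function $g$. For small $\e$, the problem
\begin{equation}\label{dflow}
\partial_tV+(i\Lambda+\fd)V=\cQ(V),\qquad V(T_0)=\bar V(T_0)+\e g
\end{equation}
has a solution on $[T_0,\infty)$. For every $k$, with $C$ independent of $t$ and $\e$,
\begin{gather}
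\|V\|_{H^k}+\langle t\rangle^{1+\delta}\|V\|_{W^{k,\infty}}\le C,\label{f1}\\
\|V-\bar V\|_{H^k}\le C\e\langle t\rangle,\qquad\|V-\bar V\|_{W^{k,\infty}}\le C\e\langle t\rangle^{-\delta},\label{f2}\\
\int_{T_0}^\infty\big(\|\nabla V\|_{H^k}^2+\|\nabla^2V\|_{H^k}\big)dt\le C/\e.\label{f3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Energy estimates.} Let $U=(n,u,E,\curl u)$ correspond to $V$. These unknowns are related by classical multipliers of order zero, and $\|V\|^2=\frac53\|n\|^2+\|(u,E,\curl u)\|^2$.

In terms of $U$, problem \eqref{dflow} is the hyperbolic system \eqref{EM} plus a bounded operator. That operator commutes with $Z$, preserves the constraints, and is dissipative for $\|V\|^2$. The symmetrizer $\operatorname{diag}(\frac53\rho^{-4/3},1,1,1)$ differs from its equilibrium value by $O(n)$. So there is a local solution, and its $H^k$ energy $\cE_k$ satisfies $\cE_k'\le C\|U\|_{W^{1,\infty}}\cE_k$.

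Suppose that, on some interval,
\begin{equation}\label{boot}
\|U\|_{W^{1,\infty}}\le2C\langle t\rangle^{-1-\delta},\qquad\rho\ge\tfrac12\inf\bar\rho,
\end{equation}
where $C$ is the constant in \eqref{disp}. Then $U$ is bounded in every $H^k$ and integrable in time in every $W^{k,\infty}$.

Next apply $j$ rotations. For divergence-free vector fields such as the $\Omega$, the Gagliardo--Nirenberg inequality reads
\[
\|\Omega^iw\|_{L^{2j/i}}\le C\|w\|_{L^\infty}^{1-i/j}\|\Omega^{\le j}w\|^{i/j}.
\]
Apply it to the Littlewood--Paley pieces of $U$ and sum. For $0<i<j$ and any $\alpha$ we get
\[
\|\partial^\alpha\Omega^iU\|_{L^{2j/i}}\le C\|U\|_{W^{K,\infty}}^{1-i/j}\|\Omega^{\le j}U\|^{i/j}.
\]
By H\"older's inequality, this controls every product in which the rotations fall on at least two factors. The other products are handled as in the $H^k$ estimate. So the energy of $\Omega^{\le j}U$ in $H^k$ obeys a linear Gronwall inequality with the integrable coefficient $C\|U\|_{W^{K,\infty}}$.

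Hence $\|Z^aV\|\le C_a$ for all $a$. The same argument with $\fd=0$ applies to $\bar V$. By \eqref{wt}, $\bar V(T_0)$ is a Schwartz function.

The difference $U-\bar U$ solves a linear symmetrizable system. The $Z$-derivatives of its coefficients lie in $L^1_tL^\infty$, and its source $\fd\bar V$ is $O(\e)$. Therefore
\begin{equation}\label{dif}
\|Z^a(V-\bar V)\|\le C_a\e\langle t\rangle.
\end{equation}

\emph{Step 2. Global existence.} Shift time so that $T_0$ becomes $1$. Under \eqref{boot}, Proposition \ref{improve} gives $\|U\|_{W^{1,\infty}}\le C't^{-1-3\delta/2}$, with $C'$ independent of $\e$. This strictly improves \eqref{boot} for $t\ge t_2$, where $t_2$ is independent of $\e$. For $t\le t_2$, \eqref{dif} improves \eqref{boot} once $\e$ is small. So the solution is global, and \eqref{f1} and the first part of \eqref{f2} hold.

\emph{Step 3. The difference in $L^\infty$.} Fix $t^*\ge1$ and put $V^\flat=(V-\bar V)/(\e t^*)$. On $[1,t^*]$, the triple $(V,\bar V,V^\flat)$ solves a system of the form \eqref{abs} with
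\[
\fD(V,\bar V,V^\flat)=\big(\fd V,\ 0,\ \fd V^\flat+(\e t^*)^{-1}\fd\bar V\big).
\]
The off-diagonal entry of $e^{-t\fD}$ is
\[
-\frac1{t^*}\int_0^t\frac{\fd}{\e}\,e^{-t'\fd}\,dt'.
\]
So \eqref{D} holds for $t\le t^*$, by \eqref{damp}. By \eqref{dif}, $\|Z^aV^\flat\|\le C_at/t^*$.

As long as $\|V^\flat\|_{L^\infty}\le t^{-1-\delta}$, Proposition \ref{improve} strictly improves this bound for $t\ge t_3$, with $t_3$ independent of $t^*$ and $\e$. For $t\le t_3$ the bound holds strictly once $t^*$ is large. Hence $\|V^\flat(t^*)\|_{W^{k,\infty}}\le C(t^*)^{-1-\delta}$ for large $t^*$. This is the second part of \eqref{f2}. For bounded $t^*$ it follows from \eqref{dif}.

\emph{Step 4. Dissipation.} We have $\|\cQ\|_{L^1}\le C$ and $\|\cQ\|_{H^k}\le Ct^{-1-\delta}$. So $\cQ\in L^1_tL^q$ for some $q<2$. By \eqref{damp} there is $c>0$ such that
\[
\|\nabla^j\mathbb S(t)h\|_{H^k}\le C(1+\e t)^{-j/2-c}(\|h\|_{L^q}+\|h\|_{H^{k+j}}).
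\]
Duhamel's formula and Minkowski's inequality give \eqref{f3}.
\end{proof}

\begin{remark}\label{large}
Let $f$ be any Schwartz function. Take $\fd=0$, multiply $\cQ$ by the indicator function of $[T,\infty)$, and let $V=e^{-it\Lambda}f$ for $t\le T$. Proposition \ref{improve} and Step 1 above are unchanged, with constants independent of $T$. Since the free wave decays like $t^{-3/2}$, the argument of Step 2 closes as soon as $T$ is large. So $e^{-iT\Lambda}f$ is the initial value of a dispersing flow, and its $L^2$ norm is $\|f\|$.
\end{remark}

\section{Proof of the main theorem}\label{s6}

Fix $0<\tau<\tau^*$ and a large time $T_0$. We first let $\e\to0$ and then $T_0\to\infty$. In this section $C$ is independent of $T_0$, while $O(\cdot)$ and $o(\cdot)$ may depend on it.

\medskip
\noindent\emph{Step 1. The interval $[0,T_0]$.} Take $X=\bar X+\e X_1$ and $G=G_1+G^L$, where the initial layer is
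\[
G^L=-\sum_jc_j(0,x)\big(e^{t\omega_0(x)L/\e}\Phi_j\big)(w),\qquad\omega_0=(\rho\sqrt\theta)\big|_{t=0}.
\]
Then $G$ is microscopic and $G(0)=0$.

Without $G^L$ we would have $\mathcal R=O(\e^2)$ by \eqref{corr}, and $P_1r=O(\e)$ by \eqref{micres}. We put this $P_1r$ in $r_2$. The layer adds to $r$ the term
\[
\e\cT G^L-L_MG^L-\e Q^s(G_1,G^L)-\e Q(G^L,G^L).
\]
By \eqref{scal} and Lemma \ref{semig}, it is $O((\e+t)e^{-ct/\e})$, and we put it in $r_1$. With \eqref{data} we get $\mathfrak e=o(\e)$. By Proposition \ref{stab}, the solution exists on $[0,T_0]$ and stays within $o(\e)$ of this approximation.

\medskip
\noindent\emph{Step 2. The approximation for $t\ge T_0$.} Let $\widetilde\sigma=\sigma_1-\mathbf c\bar V$. By \eqref{cV} there is $g_0\in H^\infty$ with
\begin{equation}\label{match}
X_1(T_0)-\bC_1\bar V(T_0)-X_s[\sigma_0]=\bJ g_0+X_s[\widetilde\sigma(T_0)-\sigma_0].
\end{equation}
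Choose a Schwartz function $g$ with $\|g-g_0\|_{H^K}\le1/T_0$, and let $V$ solve \eqref{dflow}. Put $b(t)=\|V(t)\|_{W^{K,\infty}}$ and
\[
\omega(T_0)=T_0^{-1}+\|\widetilde\sigma(T_0)-\sigma_0\|_{H^K}+\int_{T_0}^\infty\|\bar V\|_{W^{K,\infty}}dt.
\]
By Lemma \ref{lemsig}, $\omega(T_0)\to0$.

By \eqref{f1}, \eqref{f2} and dominated convergence, $\int_{T_0}^\infty b\le2\omega(T_0)$ for small $\e$. Since $\mathbb S$ is a contraction, for $t\ge t'$ we have $\|V(t)\|_{H^K}\le\|V(t')\|_{H^K}+O((t')^{-\delta})$. With \eqref{f2}, this gives $\sup_t\|V\|_{H^K}\le C$ for small $\e$.

Let $\cF_0^{(2)}$ be the quadratic part of $\cF_0$, and write $X_s=X_s[\sigma]$. System \eqref{slow} says precisely that the $(S,Y)$-component of
\[
\bA_1X_s+\cF_0^{(2)}(X_s)-\partial_\tau X_s
\]
vanishes. So this expression equals $\bJ(i\Lambda V_s)$ for some $V_s(\tau)\in H^\infty$. On $[T_0,\tau/\e]$ we take
\begin{equation}\label{app}
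X=\bC V(t)+\e X_s(\e t)+\e^2\bJ V_s(\e t),\qquad G=G_1+\e G_2.
\end{equation}

We estimate $\mathcal R$. For the term $\bC V$ alone, use \eqref{inter} and $\cF_0(\bJ V)=\bA_0\bJ V+\bJ\cQ(V)$. The remaining terms are at least quadratic in $V$ and carry a factor $\e$. For the slow terms alone, the residual is $O(\e^3)$ by the choice of $V_s$. The products of the two parts are bounded by $C\e b$. Together with \eqref{micres2}, this gives
\begin{equation}\label{res}
\begin{aligned}
\|\nn{P_0r}\|+\|(r_E,r_B)\|_{H^N}&\le C\big(\e b+\e^3\|\nabla^2V\|_{H^K}+\e^3\big),\\
\|\nn{P_1r}\|&\le C\big(\e b+\e^2\|\nabla V\|_{H^K}+\e^2\big).
\end{aligned}
\end{equation}
If the slow terms are omitted from \eqref{app}, these bounds hold on $[T_0,\infty)$, without the last term in each line.

\medskip
\noindent\emph{Step 3. Proof of (i) and (ii).} We have $a\le C(b+\e)$, and $(\rho,\theta)=(\bar\rho,\bar\theta)+O(\e)$ by \eqref{f2}. So \eqref{hyp} holds on $[T_0,\tau/\e]$, with $A$ independent of $T_0$.

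By \eqref{match}, the two approximations differ at $T_0$ by at most $C\e\omega(T_0)+O(\e^2)$. Take $r_1=P_0r$ and $r_2=P_1r$. From Step 1, \eqref{res} and \eqref{f3} we get $\mathfrak e\le C\e\omega(T_0)+o(\e)$. If $T_0$ is large, Proposition \ref{stab} applies and gives
\begin{equation}\label{close}
\sup_{T_0\le t\le\tau/\e}\|\U^\e-\U^a\|_{N,\gamma}\le C\e\omega(T_0)+o(\e).
\end{equation}
By \eqref{f1}, \eqref{f2} and Taylor's formula,
\begin{equation}\label{tay}
\begin{gathered}
\|\U^a-\bar\U-\e\U_s(\e t)\|_{\infty,\gamma}=O(\e t^{-\delta}+\e^2),\\
\|\U^a-\bar\U\|_{N,\gamma}=O(\min\{1,\e t\}).
\end{gathered}
\end{equation}
Since $\|\cdot\|_{\infty,\gamma}\le C\|\cdot\|_{N,\gamma}$, one fixed choice of $T_0$ proves (i). The upper limit in \eqref{second} is at most $C\omega(T_0)$ for every large $T_0$, so it is zero.

Suppose that $\tau^*<\infty$, and that the first bound in \eqref{rate} held on $[0,\tau^*/\e)$ along a sequence. By \eqref{second}, $\|\U_s\|_{\infty,\gamma}$ would be bounded on $(0,\tau^*)$. Then $S=\frac32\theta_s-n_s$ and $Y=B_s-\curl u_s$ would be bounded, contradicting the continuation criterion for \eqref{slow}. This proves (ii).

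\medskip
\noindent\emph{Step 4. Proof of (iii).} By continuity we may assume $\tau_0>0$. Use Step 3 up to the time $\tau_0/\e$. On $[\tau_0/\e,\infty)$, take $X=\bC V$ and $G=G_1+\e G_2$.

By \eqref{f1}, both $\sup a$ and $\int a$ over this interval tend to $0$. So \eqref{hyp} holds with $A$ depending only on $\gamma$. By \eqref{res}, \eqref{f1} and \eqref{f3}, the residuals contribute $o(\e)$ to $\mathfrak e$. Removing the slow terms changes $\U^a(\tau_0/\e)$ by $\e\U_s(\tau_0)+o(\e)$. With \eqref{close},
\[
\mathfrak e\le C_1\e\|\sigma(\tau_0)\|_{H^N}+C\e\omega(T_0)+o(\e),
\]
where $C_1$ depends only on $N$ and $\gamma$.

Let $c$ be the constant of Proposition \ref{stab} for this $A$, and put $c_*=c/(2C_1)$. For large $T_0$ and small $\e$ we have $\mathfrak e\le c\e$. So the solution is global and stays within $O(\e)$ of $\U^a$. The bounds \eqref{tay} hold on $[\tau_0/\e,\infty)$ with $\U_s$ omitted. This proves (iii).

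\medskip
\noindent\emph{Step 5. Proof of (iv).} Since $\cQ(\bar V)\in L^1_tL^2$, the limit $f_\infty=\lim_{t\to\infty}e^{it\Lambda}\bar V(t)$ exists in $L^2$. The backward $L^2$ energy estimate gives $\|\bar V(0)\|\le C\|f_\infty\|$, so $f_\infty\ne0$. For fixed $t'$, Duhamel's formula and \eqref{f1} give
\[
\|V(t)-\mathbb S(t-t')V(t')\|=O((t')^{-\delta}),
\]
while $V(t')\to\bar V(t')$ as $\e\to0$. Hence
\[
\|(V-\bar V)(\tau/\e)\|\longrightarrow\|(e^{-\tau d}-I)f_\infty\|.
\]
The limit is positive because $d(\xi)>0$ for $\xi\ne0$. Comparing densities, momenta and fields, and using \eqref{close}, we obtain $\|V-\bar V\|\le C\|\U^\e-\bar\U\|_{0,\gamma}+O(\e)$. This proves (iv) and completes the proof of Theorem \ref{main}. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.} For (a), use Lemma \ref{lemsig} to choose $X_1(0)$ with $\sigma_0=0$. Take $\U_0^\e=\U[\bar X(0)+\e X_1(0)]$ and apply (iii).

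For (b), take $X_1(0)=0$. The weight $\gamma=1/4$ is admissible since $\sup\bar\theta<2$. Interpolation between $L^\infty$ and $H^{N_0}$ shows that the number $\eta$ in Lemma \ref{lemsig}, with $N=3$, is at most $C\eta_0$. So $\|\sigma_0\|_{H^3}<c_*$ if $\eta_0$ is small, and (iii) applies. \qed

\end{document}
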